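\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}

\title{A short proof of the large deviation principle for\\
block counts in the Ewens-Pitman sampling model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Favaro and Feng proved that $n^{-1}M_{l,n}$ satisfies a large deviation
principle, where $M_{l,n}$ counts the blocks of size $l$ in the Ewens-Pitman
partition of $n$ points. We give a short proof of their theorem, for all
$\alpha\in(0,1)$, $\theta>-\alpha$ and $l\geq1$. Once the blocks are listed in
order, the moment generating function of $M_{l,n}$ agrees, up to a polynomial
factor, with the solution of a renewal equation, and an elementary induction
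bounds that solution on both sides. No moment formula, Stirling approximation
or special function is needed. The argument also gives the conditional large
deviation principle, and a tail bound valid for every $n$, of the kind asked
for by Bercu and Favaro.
\end{abstract}

\section{Introduction}

Fix $\alpha\in(0,1)$, $\theta>-\alpha$ and a nonatomic probability measure
$\nu$ on a Polish space. In the Ewens-Pitman sampling model (Pitman
\cite{Pit95}) the first observation $X_1$ has law $\nu$. If $X_1,\ldots,X_n$
take $k$ distinct values $X_1^*,\ldots,X_k^*$, with frequencies
$n_1,\ldots,n_k$, then
\begin{equation}\label{predict}
\P[X_{n+1}\in\cdot\,|\,X_1,\ldots,X_n]
=\frac{\theta+k\alpha}{\theta+n}\,\nu(\cdot)
+\sum_{i=1}^{k}\frac{n_i-\alpha}{\theta+n}\,\delta_{X_i^*}(\cdot).
\end{equation}
Grouping equal observations partitions $\{1,\ldots,n\}$ into $K_n$ blocks. We
write $\mathbf{N}_n$ for the vector of their sizes and $M_{l,n}$ for the number
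of blocks of size $l$. With $(x)_{(r)}=x(x+1)\cdots(x+r-1)$ and $(x)_{(0)}=1$,
let
\[
p_r=\frac{\alpha(1-\alpha)_{(r-1)}}{r!},\qquad r\geq1,
\]
be the Sibuya distribution. Both $K_n$ and $M_{l,n}$ are typically of order
$n^{\alpha}$, and $M_{l,n}/K_n\to p_l$ almost surely; see Pitman \cite{Pit06}.

Deviations of order $n$ were studied by Feng and Hoppe \cite{FH} for $K_n$, and
by Favaro and Feng \cite{FF} for $M_{l,n}$. The main theorem of \cite{FF} is a
large deviation principle for $n^{-1}M_{l,n}$, with speed $n$ and rate function
\begin{equation}\label{rate}
I_l^{\alpha}(x)=\sup_{\lambda\in\mathbb{R}}\{\lambda x-\Lambda_{\alpha,l}(\lambda)\}.
\end{equation}
Here $\Lambda_{\alpha,l}(\lambda)=0$ for $\lambda\leq0$, while for $\lambda>0$
\begin{equation}\label{FFform}
\Lambda_{\alpha,l}(\lambda)=\log\Big(1+\frac{\alpha\epsilon}{1-l\epsilon}\Big),
\end{equation}
where $\epsilon\in(0,1/l)$ is the unique solution of
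\begin{equation}\label{FFeq}
l\log\frac{1-(l-\alpha)\epsilon}{1-l\epsilon}
+\alpha\log\frac{\epsilon}{1-(l-\alpha)\epsilon}
=\log\frac{p_l(e^{\lambda}-1)}{\alpha^{\alpha}}.
\end{equation}
The proof in \cite{FF} starts from the factorial moments of $M_{l,n}$, computed
in \cite{FLP}. For $\theta=0$ it converts them into a sum of generalized
binomial coefficients, estimates the terms by Stirling's formula and locates
the largest one. A termwise comparison then covers $\theta\neq0$. We know of no
other proof in the literature. For $K_n$, Bercu and Favaro \cite{BF} shortened
the argument of \cite{FH} by means of an integral representation of the
Mittag-Leffler function. They asked whether their approach yields another proof
for $M_{l,n}$, and listed a concentration inequality for $M_{l,n}$ as an open
problem.

In this paper we derive the theorem of \cite{FF} directly from \eqref{predict}.
All values of $\theta$ are treated at once, and the only large deviation result
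we quote is the G\"artner-Ellis theorem, which \cite{FF} also uses. The point is
that, up to a polynomial factor, the ordered block sizes are the steps of a
Sibuya random walk that hits $n$. The exponential growth rate of
$\E[e^{\lambda M_{l,n}}]$ can then be read off a renewal equation.

The ingredients are classical. Writing block sizes as the steps of a random
walk is Kolchin's representation of Gibbs partitions \cite[Chapter 1]{Pit06}.
For the present model it was used by Peng and Zhou \cite{PZ}, with a saddle
point analysis, to obtain precise deviations for $K_n$, and by Maller and
Shemehsavar \cite{MS} to obtain limit laws for the block counts. Tilting a
renewal equation into a probabilistic one is the standard way to compute the
free energy of a homogeneous pinning model \cite{Gia}. Zamparo
\cite{Zam19,Zam21} proved general large deviation principles for such models,
which we do not need. Our induction is of the type used for two-sided Lundberg
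bounds in risk theory \cite{RSST}. What we add is the observation that these
ideas reduce the theorem of \cite{FF} to a few lines.

Section 2 contains the proof and the tail bound. Section 3 deduces the
conditional large deviation principle of \cite{FF}. Section 4 comments on the
method and applies it to $K_n$.

\section{Large deviations for $M_{l,n}$}

Fix $l\geq1$. For $t>-1$ and $k\geq1$ put
\[
a_k(t)=\frac{(t+1)_{(k-1)}}{k!}=\prod_{i=1}^{k-1}\frac{i+t}{i+1}.
\]
The $i$-th factor is positive and its logarithm is $O(1/i)$. Hence, for fixed $t$,
\begin{equation}\label{poly}
\max_{1\leq k\leq n}|\log a_k(t)|=O(\log n).
\end{equation}
The sequence $p_r=\alpha a_r(-\alpha)$ is decreasing, and the binomial series gives
\begin{equation}\label{sibuya}
\sum_{r\geq1}p_rz^r=1-(1-z)^{\alpha},\qquad 0\leq z<1.
\end{equation}
Given $\lambda\in\mathbb{R}$, set $w_l=e^{\lambda}p_l$ and $w_r=p_r$ for
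$r\neq l$. Sums over $n_1+\cdots+n_k=n$ always run over ordered $k$-tuples of
positive integers.

\begin{lem}\label{lem:order}
Let $c_{n,k}=a_k(\theta/\alpha)/(\alpha a_n(\theta))$. For all $n\geq1$ and
$\lambda\in\mathbb{R}$,
\begin{equation}\label{mgf}
\E[e^{\lambda M_{l,n}}]
=\sum_{k=1}^{n}c_{n,k}\sum_{n_1+\cdots+n_k=n}w_{n_1}\cdots w_{n_k}.
\end{equation}
\end{lem}

\begin{proof}
Multiplying the probabilities in \eqref{predict}, a given partition with block
sizes $n_1,\ldots,n_k$ has probability
\begin{equation}\label{eppf}
\frac{\prod_{i=1}^{k-1}(\theta+i\alpha)}{(\theta+1)_{(n-1)}}
\prod_{i=1}^{k}(1-\alpha)_{(n_i-1)}
=c_{n,k}\,\frac{k!}{n!}\prod_{i=1}^{k}n_i!\,p_{n_i}.
\end{equation}
Its blocks can be ordered in $k!$ ways, and there are $n!/(n_1!\cdots n_k!)$
ordered partitions with sizes $(n_1,\ldots,n_k)$. So the factorials cancel on
summing over partitions, and the factor $e^{\lambda M_{l,n}}$ turns each
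$p_{n_i}$ into $w_{n_i}$.
\end{proof}

The function $g(s)=e^{ls}(1-e^{-s})^{\alpha}$ has positive derivative on
$(0,\infty)$ and maps this interval onto itself. Define
\begin{equation}\label{Lambda}
\Lambda(\lambda)=0\quad\text{for }\lambda\leq0,\qquad
\Lambda(\lambda)=g^{-1}\big(p_l(e^{\lambda}-1)\big)\quad\text{for }\lambda>0.
\end{equation}
This is the function $\Lambda_{\alpha,l}$ of \eqref{FFform}. Indeed,
$s=\log(1+\alpha\epsilon/(1-l\epsilon))$ maps $\epsilon\in(0,1/l)$ bijectively
onto $(0,\infty)$, and
\[
e^{s}=\frac{1-(l-\alpha)\epsilon}{1-l\epsilon},\qquad
1-e^{-s}=\frac{\alpha\epsilon}{1-(l-\alpha)\epsilon}.
\]
So the left side of \eqref{FFeq} is $\log(g(s)/\alpha^{\alpha})$, and
\eqref{FFeq} says that $g(s)=p_l(e^{\lambda}-1)$.

\begin{lem}\label{lem:growth}
For every $\lambda\in\mathbb{R}$, we have
$\log\E[e^{\lambda M_{l,n}}]=n\Lambda(\lambda)+O(\log n)$ as $n\to\infty$.
\end{lem}

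\begin{proof}
By \eqref{poly}, $\log p_n$ and $\max_{k\leq n}|\log c_{n,k}|$ are $O(\log n)$.
For $\lambda\leq0$ the term $k=1$ of \eqref{mgf} gives
$e^{\lambda}c_{n,1}p_n\leq\E[e^{\lambda M_{l,n}}]\leq1$, which proves the claim.

Let $\lambda>0$, $s=\Lambda(\lambda)$ and $q_r=w_re^{-sr}$. By \eqref{sibuya}
and \eqref{Lambda},
\[
\sum_{r\geq1}q_r=1-(1-e^{-s})^{\alpha}+p_l(e^{\lambda}-1)e^{-ls}=1.
\]
Put $v_0=1$ and $v_n=\sum_{k=1}^n\sum_{n_1+\cdots+n_k=n}q_{n_1}\cdots q_{n_k}$.
Then \eqref{mgf} gives
\begin{equation}\label{sandwich}
v_n\min_{k\leq n}c_{n,k}\;\leq\;e^{-ns}\,\E[e^{\lambda M_{l,n}}]
\;\leq\;v_n\max_{k\leq n}c_{n,k},
\end{equation}
so it is enough to show that
\begin{equation}\label{bounded}
\delta\leq v_n\leq1\quad\text{for all }n\geq0,
\qquad\text{where }\delta=e^{-\lambda}(1-e^{-s}).
\end{equation}
Since $p_r$ decreases and $p_r\leq w_r\leq e^{\lambda}p_r$, we have
$\delta\sum_{r\geq n}q_r\leq p_ne^{-sn}\leq q_n$. Separating the first part
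$n_1=r$ in the definition of $v_n$ gives the renewal equation
\[
v_n=\sum_{r=1}^{n-1}q_rv_{n-r}+q_n,\qquad n\geq1.
\]
If $v_1,\ldots,v_{n-1}$ lie in $[\delta,1]$, the right side is at most
$\sum_{r\leq n}q_r\leq1$ and at least
$\delta\sum_{r<n}q_r+\delta\sum_{r\geq n}q_r=\delta$. Thus \eqref{bounded}
holds by induction.
\end{proof}

We use the following case of the G\"artner-Ellis theorem
\cite[Theorem 2.3.6]{DZ}. Let $Z_n$ be real random variables such that
$L(\lambda)=\lim_n n^{-1}\log\E[e^{\lambda Z_n}]$ exists and is finite and
differentiable on all of $\mathbb{R}$. Then $n^{-1}Z_n$ satisfies a large
deviation principle with speed $n$ and good rate function
$x\mapsto\sup_{\lambda}\{\lambda x-L(\lambda)\}$.

\begin{thm}[Favaro and Feng \cite{FF}]\label{thm:main}
Let $\alpha\in(0,1)$, $\theta>-\alpha$ and $l\geq1$. Then $n^{-1}M_{l,n}$
satisfies a large deviation principle with speed $n$ and the good rate function
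$I_l^{\alpha}$ of \eqref{rate}. This function vanishes at $0$, is finite on
$[0,1/l]$ and is infinite elsewhere. For every $x>0$ other than $1/l$,
\begin{equation}\label{tail}
\lim_{n\to\infty}\frac1n\log\P\Big[\frac{M_{l,n}}{n}>x\Big]=-I_l^{\alpha}(x).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{Lambda}, $\Lambda$ is differentiable at every $\lambda\neq0$. Since
$g(s)=e^{(l-\alpha)s}(e^s-1)^{\alpha}\geq s^{\alpha}$ and $\alpha<1$,
\[
0<\Lambda(\lambda)\leq\big(p_l(e^{\lambda}-1)\big)^{1/\alpha}=o(\lambda)
\qquad\text{as }\lambda\downarrow0,
\]
so $\Lambda$ is differentiable at $0$ too. Lemma \ref{lem:growth} and the
G\"artner-Ellis theorem now give the large deviation principle.

It remains to read off the properties of $I=I_l^{\alpha}$. From $\Lambda\geq0$
and $\Lambda(0)=0$ we get $I\geq0$ and $I(0)=0$. As $n^{-1}M_{l,n}$ lies in
$[0,1/l]$, the large deviation lower bound forces $I=\infty$ on the open
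complement of this interval. For $\lambda>0$, the inequality $q_l\leq1$ reads
$\lambda/l-\Lambda(\lambda)\leq-l^{-1}\log p_l$, and so
$I\leq-l^{-1}\log p_l<\infty$ on $[0,1/l]$. Being convex, $I$ is therefore
nondecreasing on $[0,\infty)$ and continuous on $(0,1/l)$. Consequently
$\inf_{z>x}I(z)=\inf_{z\geq x}I(z)=I(x)$ for $x>0$, $x\neq1/l$. The large
deviation bounds for $(x,\infty)$ and $[x,\infty)$ give \eqref{tail}.
\end{proof}

In \cite{FF}, \eqref{tail} is stated for almost all $x>0$. The single exception
above is unavoidable, since $\P[M_{l,n}>n/l]=0$ while
$I_l^{\alpha}(1/l)<\infty$.

Because \eqref{sandwich} and \eqref{bounded} hold for every $n$, we also obtain
an analogue for $M_{l,n}$ of the concentration inequality proved for $K_n$ in
\cite{BF}. Concentration on the typical scale $n^{\alpha}$ is a different
matter, studied in \cite{POR}.

\begin{prp}\label{prp:conc}
For all $n\geq1$ and $x\geq0$,
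\[
\P[M_{l,n}\geq nx]\leq C_n\,e^{-nI_l^{\alpha}(x)},\qquad
C_n=\frac{\max\{1,a_n(\theta/\alpha)\}}{\alpha\,a_n(\theta)}.
\]
The constant $C_n$ grows at most polynomially, and equals $n/\alpha$ when
$\theta=0$.
\end{prp}

\begin{proof}
The sequence $a_k(\theta/\alpha)$ is monotone in $k$ and starts at $1$, so
$C_n=\max_{k\leq n}c_{n,k}$. For $\lambda>0$, Markov's inequality,
\eqref{sandwich} and \eqref{bounded} bound the probability by
$C_ne^{-n(\lambda x-\Lambda(\lambda))}$. For $x\geq0$ the supremum in
\eqref{rate} may be taken over $\lambda>0$, which gives the inequality. The
last sentence follows from \eqref{poly} and $a_n(0)=1/n$.
\end{proof}

\section{Conditional large deviations}

Now fix $n$, observe the partition of the first $n$ points, and draw $m$ more.
The number of blocks of size $l$ in the enlarged sample is $M_{l,n+m}$, denoted
by $M_{l,m}^{(n)}$ in \cite{FF}. The second theorem of that paper says that the
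conditioning leaves the rate function unchanged. It follows from Lemma
\ref{lem:growth} with no further moment computation.

\begin{thm}[Favaro and Feng \cite{FF}]\label{thm:cond}
Let $\alpha\in(0,1)$, $\theta>-\alpha$, and let
$A=\{K_n=j,\mathbf{N}_n=\mathbf{n}\}$ have positive probability. Under
$\P[\,\cdot\,|\,A]$, as $m\to\infty$, $m^{-1}M_{l,n+m}$ satisfies a large
deviation principle with speed $m$ and rate function $I_l^{\alpha}$. For every
$x>0$ other than $1/l$,
\[
\lim_{m\to\infty}\frac1m\log\P\Big[\frac{M_{l,n+m}}{m}>x\,\Big|\,A\Big]
=-I_l^{\alpha}(x).
\]
\end{thm}

\begin{proof}
Put $\eta=\theta+j\alpha>0$, and let $\P_{\alpha,\eta}$ and $\E_{\alpha,\eta}$
refer to the model with $\eta$ in place of $\theta$. Let $\sigma$ be a partition
of $\{1,\ldots,m\}$ with block sizes $m_1,\ldots,m_k$. By \eqref{predict} and
\eqref{eppf}, the conditional probability that the $m$ new observations avoid
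all the old values and induce $\sigma$ is
\[
\frac{\prod_{i=0}^{k-1}(\eta+i\alpha)}{(\theta+n)_{(m)}}
\prod_{i=1}^{k}(1-\alpha)_{(m_i-1)}=\rho_m\,\P_{\alpha,\eta}[\sigma],
\qquad
\rho_m=\frac{(\eta)_{(m)}}{(\theta+n)_{(m)}}
=\frac{a_{m+1}(\eta-1)}{a_{m+1}(\theta+n-1)}.
\]
On this event $M_{l,n+m}$ differs by at most $n$ from the number of blocks of
size $l$ in $\sigma$. Summing over $\sigma$ gives the first inequality in
\[
\rho_m\,e^{-|\lambda|n}\,\E_{\alpha,\eta}[e^{\lambda M_{l,m}}]
\leq\E[e^{\lambda M_{l,n+m}}\,|\,A]
\leq\frac{\E[e^{\lambda M_{l,n+m}}]}{\P[A]},
\]
and the second is immediate. By \eqref{poly} and Lemma \ref{lem:growth}, both
outer expressions have logarithm $m\Lambda(\lambda)+O(\log m)$. The
G\"artner-Ellis theorem gives the large deviation principle, and the tail limit
follows as in Theorem \ref{thm:main}.
\end{proof}

\section{Discussion}

The proof separates the roles of the two parameters. The parameter $\theta$
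appears only in the factors $c_{n,k}$, which are polynomially bounded above and
below, so it cannot affect the rate function. The parameter $\alpha$ determines
the weights $p_r$, and equation \eqref{FFeq} is just the condition that the
tilted weights $w_re^{-sr}$ sum to one.

The same condition explains the result of Feng and Hoppe \cite{FH}. To treat
$K_n$, take $w_r=e^{\lambda}p_r$ for every $r$. For $\lambda>0$, the condition
$\sum_rw_re^{-sr}=1$ becomes $e^{\lambda}(1-(1-e^{-s})^{\alpha})=1$, that is,
\[
s=-\log\big(1-(1-e^{-\lambda})^{1/\alpha}\big).
\]
With this $s$, the proofs of Lemmas \ref{lem:order} and \ref{lem:growth} are
otherwise unchanged. Since again $s=o(\lambda)$ as $\lambda\downarrow0$, the
G\"artner-Ellis theorem gives the large deviation principle for $n^{-1}K_n$.
The principles for $K_n$ and $M_{l,n}$ thus come from one renewal equation,
with two choices of weights.

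\end{document}
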